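\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gA}{\mathfrak A}
\newcommand{\gB}{\mathfrak B}
\newcommand{\gF}{\mathfrak F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\f}{\varphi}
\newcommand{\br}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\acb}{\underset{t\to i\beta}{\textnormal{anal.cont.}}\,}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}

\title{The Quantum Index Theorem without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Longo's quantum index theorem computes the statistical dimension of a
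superselection sector from a KMS state, provided that the thermal
representation satisfies a duality condition. We remove this condition in
every spacetime dimension. On the real line, every covariant sector of finite
dimension is normal in every locally normal KMS state. On Minkowski spacetime
the same holds under a condition at spacelike infinity which is weaker than
invariance under a single spacelike translation. For extremal states we
determine how the sectors split, in terms of a closed subgroup of the compact
group dual to the sectors with trivial monodromy, and we give an exact formula
for the geometric dimension. In particular, the index theorem needs no duality
if the braiding is non-degenerate. A modified index formula holds for arbitrary
braiding. Examples show that the original formula can fail, even under
essential duality on the line, and that the condition at infinity cannot be
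dropped under our axioms.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction.}

In \cite{L3} Longo proposed to treat DHR sectors of finite dimension like
elliptic operators, with a KMS state $\f$ in place of the heat kernel. If $u$ is
the time covariance cocycle of an irreducible localized endomorphism $\rho$, and
$u^\bullet$ is the conjugate cocycle, he defined the \emph{holomorphic} and the
\emph{geometric} dimension by
\begin{equation}\label{defs}
d_\f(u)=\acb\f(u_t),\qquad d_{geo}(\rho)=\sqrt{d_\f(u)\,d_\f(u^\bullet)} .
\end{equation}
His index theorem says that $d_{geo}(\rho)$ is the statistical dimension
$d(\rho)$. It assumes duality in the GNS representation of $\f$, a property which
does not follow from duality in the vacuum. This paper determines what is true
without it.

\medskip
\emph{A finite volume picture.}
The following is only meant for orientation. Consider fields in a large box,
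with a compact gauge group $G$ and a chemical potential $\mu$, which is a
selfadjoint generator of $G$. Adding a multiplet $\pi$ should multiply the
partition function by $\Tr\pi(e^{\beta\mu})$, and adding the conjugate multiplet
by $\Tr\pi(e^{-\beta\mu})$. The geometric mean of these numbers is $\dim\pi$ only
if $\mu$ acts as a scalar. So a gauge group can obstruct the index theorem. We
shall prove that the obstruction always involves the breaking of a compact
group, also for braid group statistics, where there is no field algebra.

\medskip
\emph{Earlier results.}
Two things have to be shown. The first is that $\rho$ is \emph{normal}, that is,
it extends to an endomorphism $\hat\rho$ of $\cM=\pi_\f(\gA)''$. The second is
that $\hat\rho$ is irreducible.

In spacetime dimension at least three, and for translation invariant extremal
KMS states, \cite[Th.~2.2]{L3} derives normality and the inequality
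$d\le d_{geo}$ from the field algebra and the work of Araki, Haag, Kastler and
Takesaki \cite{AHKT}. Equality is proved if $\pi_\f$ satisfies Haag duality. On
the line, already the proof of normality \cite[Th.~3.7]{L3} assumes essential
duality for $\f$.

Later work concerns particular classes of nets. Camassa, Longo, Tanimoto and
Weiner showed that a completely rational conformal net has only the geometric
KMS state \cite{CLTW1}, for which the index formula goes back to \cite{L2}. They
also adapted \cite{AHKT} to fixed points of split nets under compact groups
\cite{CLTW2}. A thermal form of Haag duality has recently been proved for the
free massive scalar field \cite{GS}. We know of no earlier general result for
braided sectors that avoids duality.

\medskip
\emph{Normality.}
Theorem \ref{normal} shows that all covariant sectors of finite dimension are
normal in every \emph{tame} KMS state, extremal or not. Tameness holds if the
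spacelike translates of $\f$ have a locally normal cluster point at infinity (on
each side, in low dimension). On the line it is automatic. The proof uses no
field algebra, conformal symmetry, additivity or split property. It deduces from
the Pimsner--Popa inequality that the unitaries carrying the charge to infinity
transfer an essentially bounded amount of energy. That such control of the
modular spectrum allows one to pass to the weak closure is familiar from
ultraproducts of von Neumann algebras \cite{AH}; see \cite{MT} for approximately
inner endomorphisms.

\medskip
\emph{The index formula.}
Let $\f$ be also extremal, and let $G$ be the compact group dual to the
\emph{transparent} sectors $\gamma_\pi$, those having trivial monodromy with all
sectors. Theorem \ref{structure} gives a closed subgroup $H\subset G$ such that,
for all $\rho$ and $\sigma$,
\[
\dim(\hat\rho,\hat\sigma)=\sum_{\pi\in\hat G}\dim(\pi^H)\,\dim(\gamma_\pi\rho,\sigma).
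\]
The chemical potential is a selfadjoint operator in $\hat\rho(\cM)'\cap\cM$. If
$\mu_j$ are its eigenvalues and $d_j$ the dimensions of the corresponding
components, then (Theorem \ref{index})
\[
d_{geo}(\rho)^2=d(\rho)^2+4\sum_{i<j}d_id_j\sinh^2\frac{\beta(\mu_i-\mu_j)}2 .
\]
Hence $d_{geo}(\rho)=d(\rho)$ as soon as $\rho\bar\rho$ contains no non-trivial
transparent Bose sector. In particular, \emph{for a net on the line with
non-degenerate braiding the index theorem holds in every extremal KMS state}.
For arbitrary braiding, Theorem \ref{zeta} recovers $d(\rho)$ from holomorphic
dimensions twisted by cyclic braids. In dimension at least three the group $H$
and the trace formula for $d_\f$ agree with the picture of \cite{AHKT}. What is
new there is the weaker assumption on the state and the direct proof.

\medskip
\emph{Limits of validity.}
Section \ref{examples} contains three examples. For free Dirac fields,
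$d_{geo}(\rho)$ takes every value in $[d(\rho),\infty)$. For an orbifold of the
$U(1)$-current, $d_{geo}(\rho)>d(\rho)$ although essential duality holds. Finally,
in every dimension at least two there is a translation covariant net with a
non-tame extremal KMS state for which normality fails and
$d_{geo}(\rho)<d(\rho)$.

\section{Sectors and KMS states.}\label{setting}

\subsection{Nets, conjugates and braiding.}

We regard $\R^n$ as Minkowski spacetime if $n\ge2$ and as the real line if $n=1$.
A \emph{region} is a double cone, respectively a bounded open interval, and
$\cO_1\perp\cO_2$ means spacelike separated, respectively disjoint. Let
$\cO\mapsto\gA(\cO)$ be an isotonous local net of von Neumann algebras, covariant
under a strongly continuous unitary representation of $\R^n$. We write $\gA$ for
the quasi-local C$^*$-algebra and $\tau_x$ for the translations. We fix
$e\ne0$ in $\R^n$ and put $\alpha_t=\tau_{te}$.

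The set $X(\cO)=\{x:\cO+x\perp\cO\}$ is symmetric under $x\mapsto-x$. If $n\le2$
it has a right and a left component $X^\pm(\cO)$. If $n\ge3$ it is connected, and
we put $X^\pm(\cO)=X(\cO)$. A statement holds \emph{for far $x$} if it holds on
some $X(\cO)$. The notation $x\to\pm\infty$ refers to the filter base formed by
the sets $X^\pm(\cO)$.

Let $\cL$ be a translation invariant C$^*$-tensor category of endomorphisms of
$\gA$, with conjugates and subobjects, and with $(\iota,\iota)=\C$. Arrows
$T\in(\rho,\sigma)$ satisfy $T\rho(a)=\sigma(a)T$. We assume:

\smallskip
\emph{a) Localization.} Every arrow lies in a local algebra. For each
$\rho\in\cL$ there is a region $\cO$ such that $\rho$ is the identity on
$\gA(\cO_1)$ whenever $\cO_1\perp\cO$.

\smallskip
\emph{b) Covariance.} Each $\rho\in\cL$ has a \emph{covariance cocycle}. This is a
family of unitaries $u(x)\in(\tau_x\rho\tau_{-x},\rho)$ with
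$u(x+y)=u(x)\tau_x(u(y))$, which stays in one local algebra when $x$ is bounded,
and such that $u_t\equiv u(te)$ is strongly continuous in $t$.

\smallskip
These assumptions hold for the covariant DHR endomorphisms with finite
statistics of a net with Haag duality in the vacuum \cite{DHR,FRS}. They also
hold for the finite index sectors of any M\"obius covariant net, restricted to
the line \cite{GL}. For every region $\cO$ they give
\begin{equation}\label{transport}
\rho(a)=u(x)\,a\,u(x)^*,\qquad a\in\gA(\cO),\ x\text{ far}.
\end{equation}
Thus $\rho$ maps each local algebra normally into a local algebra.

We denote by $R\in(\iota,\bar\rho\rho)$ and $\bar R\in(\iota,\rho\bar\rho)$ a
standard solution of the conjugate equations, so that
\[
\bar R^*\rho(R)=1=R^*\bar\rho(\bar R),\qquad R^*R=\bar R^*\bar R=d(\rho),
\]
and we put $\Psi_\rho=R^*\bar\rho(\cdot)R$. We use the following facts from
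\cite{LR} (see also \cite[Sect.~2.2]{NT}). In a C$^*$-tensor category with
irreducible unit, a solution of the conjugate equations is standard if and only
if
\begin{equation}\label{standard}
R^*\bar\rho(T)R=\bar R^*T\bar R,\qquad T\in(\rho,\rho).
\end{equation}
The common value is then a faithful trace $\Tr_\rho$, with
$\Tr_\rho(1)=d(\rho)$. Direct sums and products of standard solutions are
standard, and
\begin{equation}\label{leftinv}
\Psi_{\rho\sigma}=\Psi_\sigma\Psi_\rho,\qquad
\Psi_\sigma(Ta)=\Psi_\rho(aT)\quad\text{for }T\in(\rho,\sigma).
\end{equation}
The \emph{conjugate cocycle}
$u^\bullet(x)=\bar\rho\big(\tau_x(\bar R^*)u(x)^*\big)R$ is a covariance cocycle
for $\bar\rho$, see \cite[Sect.~1]{L3}. By the conjugate equations,
\begin{equation}\label{conjcoc}
\bar\rho(u(x))\,u^\bullet(x)\,\tau_x(R)=R .
\end{equation}

If $u$ is a covariance cocycle for $\rho$, the unitary
\begin{equation}\label{braid}
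\br^\pm(\sigma,\rho)=u(x)\,\sigma(u(x)^*)\in(\sigma\rho,\rho\sigma)
\end{equation}
is eventually constant as $x\to\pm\infty$. Both $\br^+$ and $\br^-$ are braidings,
and $\br^-(\sigma,\rho)=\br^+(\rho,\sigma)^*$ \cite{DHR,FRS}. An object $\gamma$
is \emph{transparent} if $\br^+(\gamma,\rho)=\br^-(\gamma,\rho)$ for all
$\rho\in\cL$. The braiding is \emph{non-degenerate} if $\iota$ is the only
transparent sector.

The transparent objects form a symmetric category $\cS$, which is all of $\cL$ if
$n\ge3$. We recall the Doplicher--Roberts theorem \cite{DR2}. A symmetric
C$^*$-tensor category with conjugates, subobjects, direct sums and irreducible
unit has a symmetric tensor $*$-functor into finite-dimensional
$\mathbb Z_2$-graded Hilbert spaces, unique up to isomorphism. This functor
identifies the category with the representation category of the compact group of
its unitary monoidal automorphisms. Let $G$ be this group for $\cS$ (completed by
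direct sums), let $k\in G$ be the grading, and let $\gamma_\pi$ be the sector
corresponding to $\pi\in\hat G$. It is a \emph{Bose} sector if $\pi(k)=1$.

\subsection{Tame states.}

By a KMS state we mean a locally normal state $\f$ of $\gA$ such that, for all
$a,b\in\gA$, the function $t\mapsto\f(a\alpha_t(b))$ has a bounded continuous
extension to $0\le\operatorname{Im}z\le\beta$, analytic in the interior, with
value $\f(\alpha_t(b)a)$ at $t+i\beta$. Here $\beta>0$ is fixed. Local normality
is automatic if the local algebras are properly infinite and $\sigma$-finite
\cite{TW}. A cocycle is \emph{holomorphic} if $t\mapsto\f(u_t)$ has a bounded
continuous extension to this strip, analytic in the interior. Then $d_\f(u)$ is
the value at $i\beta$.

The GNS vector $\xi$ is cyclic and separating for $\cM=\pi_\f(\gA)''$, and
$\alpha_t$ extends to the modular automorphism $\sigma^\f_{-t/\beta}$. The state is
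extremal if and only if $\cM$ is a factor. We omit the symbol $\pi_\f$. This is
harmless: $\rho$ preserves $\ker\pi_\f$ by \eqref{transport}, and $\tau_x$ will
always be applied in $\gA$, before representing.

We call $\f$ \emph{tame} if there are locally normal states $\f_\pm$ of $\gA$ with
\begin{equation}\label{tame}
\liminf_{x\to\pm\infty}\f(\tau_x(b))\le\f_\pm(b)
\qquad\text{for every local }b\ge0 .
\end{equation}
Any locally normal weak$^*$ cluster point of $\f\circ\tau_x$ as $x\to\pm\infty$ can
serve as $\f_\pm$. So a state which is invariant under one non-zero spacelike
translation is tame. Since KMS states are $\alpha$-invariant, \emph{on the line
every KMS state is tame}.

\section{Normality of sectors in KMS states.}

\begin{Thm}\label{normal}
Let $\f$ be a tame KMS state. Every $\rho\in\cL$ extends to a normal injective
endomorphism $\hat\rho$ of $\cM$. If $u$ is a covariance cocycle for $\rho$ and
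$T\in\cM$, then $\hat\rho(T)$ is a strong cluster point of $u(x)Tu(x)^*$, both as
$x\to+\infty$ and as $x\to-\infty$.
\end{Thm}

The finiteness of the dimension enters only through the following form of the
Pimsner--Popa inequality \cite{PP}.

\begin{Lemma}\label{PPlemma}
Let $\cO$ be a region. For far $y$ we have
\[
u(y)^*\,b^*b\,u(y)\le d(\rho)\,\Psi_\rho(b^*b),\qquad b\in\gA(\cO).
\]
\end{Lemma}

\begin{proof}
Put $c=\bar\rho(b)R$. Then $b=\bar R^*\rho(c)$ and $c^*c=\Psi_\rho(b^*b)$. As $b$
varies in $\gA(\cO)$, the operator $c$ stays in one local algebra. So
\eqref{transport} gives $b\,u(y)=\bar R^*u(y)\,c$ for far $y$. Now use
$\|\bar R\|^2=d(\rho)$.
\end{proof}

\begin{Lemma}\label{key}
Fix a sign and $\epsilon>0$. There are a constant $C$ and a set $X\subset\R^n$,
meeting $X^\pm(\cO)$ for every $\cO$, such that
\[
\|a\,u(x)^*\xi\|\le\epsilon\|a\|+C\|a\xi\|,\qquad a\in\cM,\ x\in X .
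\]
\end{Lemma}

\begin{proof}
The cocycle identity gives $u_t\,\alpha_t(u(x))=u(x)\,\tau_x(u_t)$ and
$u(x)^*=\tau_x(u(-x))$. With $b_t=u_t^*-1$ we obtain
\[
\alpha_t(u(x)^*)-u(x)^*=\tau_x(u_t^*)\,u(x)^*\,b_t^*+\tau_x\big(b_t\,u(-x)\big).
\]
Define $L$ by $e^{itL}a\xi=\alpha_t(a)\xi$. The operators $b_t$, $|t|\le1$, lie in
one local algebra. By Lemma \ref{PPlemma} with $y=-x$, for far $x$ and all
$|t|\le1$,
\begin{equation}\label{equi}
\|(e^{itL}-1)u(x)^*\xi\|^2\le
2\f(b_tb_t^*)+2d(\rho)\,\f\big(\tau_x(\Psi_\rho(b_t^*b_t))\big).
\end{equation}

Let $A_\delta$ and $B_\delta$ be the averages of $b_tb_t^*$ and of
$\Psi_\rho(b_t^*b_t)$ over $|t|\le\delta$, where $\delta\le1$. They are positive,
lie in one local algebra, and tend $\sigma$-weakly to $0$ as $\delta\to0$. Choose
$\delta$ with $2\f(A_\delta)+2d(\rho)\f_\pm(B_\delta)<\epsilon^2$. Let $X$ be the
set of $x$ for which \eqref{equi} holds for $|t|\le1$ and
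\[
2\f(A_\delta)+2d(\rho)\,\f(\tau_x(B_\delta))<\epsilon^2 .
\]
By \eqref{tame}, $X$ meets every $X^\pm(\cO)$. For $x\in X$ the average of the left
side of \eqref{equi} over $|t|\le\delta$ is less than $\epsilon^2$. Since
\[
\frac1{2\delta}\int_{-\delta}^{\delta}|e^{it\lambda}-1|^2\,dt
=2-2\,\frac{\sin\delta\lambda}{\delta\lambda}\ge1
\qquad\text{for }|\lambda|\ge2/\delta,
\]
the component of $u(x)^*\xi$ in the spectral subspace $|L|\ge2/\delta$ has norm
less than $\epsilon$.

Choose $f$ such that $\tilde f(\lambda)=\int f(t)e^{it\lambda}dt$ is smooth with
compact support, $0\le\tilde f\le1$, and $\tilde f=1$ on $[-2/\delta,2/\delta]$.
Then $f$ is entire and decreases rapidly on horizontal lines. Put
\[
Y_x=\int f(t)\,\alpha_t(u(x)^*)\,dt\in\cM,\qquad C=\int|f(t+i\beta/2)|\,dt .
\]
As $Y_x\xi=\tilde f(L)u(x)^*\xi$, we have $\|u(x)^*\xi-Y_x\xi\|<\epsilon$ for
$x\in X$. Moreover $Y_x$ is entire for $\alpha$, and
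$\|\alpha_{-i\beta/2}(Y_x)\|\le C$. With $J$ the modular conjugation,
$Y_x\xi=Y_x'\xi$, where $Y_x'=J\alpha_{-i\beta/2}(Y_x)^*J\in\cM'$. Hence
\[
\|a\,u(x)^*\xi\|\le\epsilon\|a\|+\|Y_x'a\xi\|\le\epsilon\|a\|+C\|a\xi\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Fix a sign and $\epsilon>0$, and take $C$ and $X$ from Lemma \ref{key}. By
\eqref{transport},
\begin{equation}\label{cont}
\|\rho(a)\xi\|\le\epsilon\|a\|+C\|a\xi\|
\end{equation}
for all local $a$. On bounded subsets of $\cM$ the norm $a\mapsto\|a\xi\|$ defines
the strong topology. Given $T\in\cM$, take a bounded net of local operators $a_i$
converging $*$-strongly to $T$. Since $\epsilon$ is arbitrary, \eqref{cont} shows
that $\rho(a_i)$ converges $*$-strongly, to a limit $\hat\rho(T)\in\cM$ which does
not depend on the net. The map $\hat\rho$ is a $*$-homomorphism extending $\rho$.
It still satisfies \eqref{cont}, so it is normal.

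Let $\|T\|\le1$, and choose a local $a$ with $\|a\|\le1$ and
$C\|(T-a)\xi\|<\epsilon$. For far $x\in X$,
\[
\|(u(x)Tu(x)^*-\hat\rho(T))\xi\|
\le\|(T-a)u(x)^*\xi\|+\|\hat\rho(T-a)\xi\|\le6\epsilon .
\]
This proves the statement on cluster points. It follows that $\hat\rho$ fixes the
centre of $\cM$ pointwise, so its kernel is zero.
\end{proof}

\noindent\emph{Remark.}
The existence of a conjugate can be replaced here by finiteness of a local
index, which is how finite dimension is defined in \cite[Sect.~3.2]{L3}. Suppose
that $\gA(\cO)$ contains $u_t$ for $|t|\le1$, that $\rho$ preserves $\gA(\cO)$, and
that $\Phi$ is a normal left inverse of $\rho|_{\gA(\cO)}$ with
$b^*b\le\lambda\,\rho\Phi(b^*b)$. Then \eqref{transport} gives Lemma \ref{PPlemma}
on $\gA(\cO)$, with $\lambda\Phi$ in place of $d(\rho)\Psi_\rho$. The rest of the
proof is unchanged.

\section{The superselection structure in a KMS state.}

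In this section and the next, $\f$ is a tame extremal KMS state. We write
$(\hat\rho,\hat\sigma)$ for the space of all intertwiners in the factor $\cM$. It
contains $(\rho,\sigma)$ and may be larger. If $\pi$ is a representation of $G$ and
$H$ is a subgroup, $\pi^H$ denotes the space of $H$-fixed vectors.

\begin{Thm}\label{structure}
We have $d(\hat\rho)=d(\rho)$ for all $\rho\in\cL$. There is a closed subgroup
$H\subset G$ containing $k$ such that, on $\cS$, the functor
$\gamma\mapsto\hat\gamma$ is the restriction of representations from $G$ to $H$.
For all $\rho,\sigma\in\cL$,
\begin{equation}\label{branching}
\dim(\hat\rho,\hat\sigma)=\sum_{\pi\in\hat G}\dim(\pi^H)\,\dim(\gamma_\pi\rho,\sigma).
\end{equation}
\end{Thm}

The point is that both braidings stay natural for the new intertwiners. The
consequences that we draw from this are categorical, and are close to the theory
of modularization of Brugui\`eres \cite{B} and M\"uger \cite{Mu}.

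\begin{Lemma}\label{natural}
Let $\rho,\sigma,\sigma'\in\cL$ and $T\in(\hat\sigma,\hat\sigma')$. Then
\[
\hat\rho(T)\,\br^\pm(\sigma,\rho)=\br^\pm(\sigma',\rho)\,T,\qquad
T\,\br^\pm(\rho,\sigma)=\br^\pm(\rho,\sigma')\,\hat\rho(T).
\]
\end{Lemma}

\begin{proof}
Let $u$ be a covariance cocycle for $\rho$. Since
$T=\sigma'(u(x)^*)\,T\,\sigma(u(x))$, formula \eqref{braid} gives, eventually as
$x\to\pm\infty$,
\[
u(x)Tu(x)^*=\br^\pm(\sigma',\rho)\,T\,\br^\pm(\sigma,\rho)^* .
\]
The right side does not depend on $x$, so it equals $\hat\rho(T)$ by Theorem
\ref{normal}. This is the first relation. The second is the first for the
opposite sign.
\end{proof}

\begin{Lemma}\label{dimension}
A standard solution $R,\bar R$ for $\rho$ is standard for $\hat\rho$. In
particular $d(\hat\rho)=d(\rho)$.
\end{Lemma}

\begin{proof}
By normality, $R$ and $\bar R$ solve the conjugate equations for $\hat\rho$ and
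$\hat{\bar\rho}$. We may assume that $\rho$ is irreducible. Then
$(\iota,\rho\bar\rho)$ is one-dimensional, so $\bar R$ equals
$\br^+(\bar\rho,\rho)R$ up to a phase. For $T\in(\hat\rho,\hat\rho)$, Lemma
\ref{natural} gives
\[
\bar R^*T\bar R=R^*\br^+(\bar\rho,\rho)^*\,T\,\br^+(\bar\rho,\rho)R
=R^*\hat{\bar\rho}(T)R .
\]
This is the criterion \eqref{standard}.
\end{proof}

\begin{Lemma}\label{transparent}
If $\gamma\in\cL$ is irreducible and $(\iota,\hat\gamma)\ne0$, then $\gamma$ is
transparent.
\end{Lemma}

\begin{proof}
Let $0\ne T\in(\iota,\hat\gamma)$ and $\rho\in\cL$, and put
$D=\br^+(\gamma,\rho)-\br^-(\gamma,\rho)$. By Lemma \ref{natural},
$\br^\pm(\gamma,\rho)T=\hat\rho(T)$ for both signs, so $DT=0$. Let $R,\bar R$ be a
standard solution for $\rho$, and put
$S=D\gamma(\bar R)\in(\gamma,\rho\gamma\bar\rho)$. Then $ST=DT\bar R=0$. As $\gamma$
is irreducible, $S^*S$ is a scalar, and therefore $S=0$. Finally
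\[
D=D\,\gamma\big(\rho(R^*)\bar R\big)=\rho\gamma(R^*)\,S=0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
The first statement is Lemma \ref{dimension}. Let $\hat\cS$ be the category with
the objects of $\cS$ and the arrow spaces $(\hat\gamma,\hat\gamma')$, completed by
subobjects and direct sums. It has conjugates. Its unit is irreducible because
$\cM$ is a factor, and it is symmetric by Lemma \ref{natural}. Let $E$ be its
Doplicher--Roberts functor and $H$ the corresponding compact group.

The composition of $E$ with $\cS\to\hat\cS$ is a symmetric tensor $*$-functor on
$\cS$, so by uniqueness its group is $G$. Restriction of automorphisms is a
continuous homomorphism $H\to G$, which maps the grading to $k$. It is injective,
because every object of $\hat\cS$ is a subobject of a direct sum of objects of
$\cS$. So $H$ is a closed subgroup of $G$, and $\cS\to\hat\cS$ is the restriction
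functor. In particular $\dim(\iota,\hat\gamma_\pi)=\dim\pi^H$.

By Frobenius reciprocity,
\[
\dim(\hat\rho,\hat\sigma)=\dim(\iota,\hat\sigma\hat{\bar\rho})
=\sum_\gamma\dim(\iota,\hat\gamma)\dim(\gamma,\sigma\bar\rho)
=\sum_\gamma\dim(\iota,\hat\gamma)\dim(\gamma\rho,\sigma),
\]
where $\gamma$ runs over the irreducible sectors of $\cL$. By Lemma
\ref{transparent} only the transparent ones contribute.
\end{proof}

\section{Index formulae.}

\subsection{The chemical potential as an operator.}

By Lemma \ref{dimension}, the formulae defining $\Psi_\rho$ and $\Tr_\rho$ also
define the standard left inverse of $\hat\rho$ on $\cM$, normalized by
$\Psi_\rho(1)=d(\rho)$, and the standard trace on the finite-dimensional algebra
$(\hat\rho,\hat\rho)$. We keep the same symbols for these extensions.

\begin{Thm}\label{index}
Let $\f$ be a tame extremal KMS state and $u$ a covariance cocycle for
$\rho\in\cL$. Then $u$ is holomorphic, and there is a unique selfadjoint
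$\mu\in(\hat\rho,\hat\rho)$ such that
\begin{equation}\label{weight}
\acb\f(a\,u_t)=\f\big(\Psi_\rho(e^{\beta\mu}a)\big),\qquad a\in\cM .
\end{equation}
Moreover
\begin{equation}\label{traces}
d_\f(u)=\Tr_\rho(e^{\beta\mu}),\qquad d_\f(u^\bullet)=\Tr_\rho(e^{-\beta\mu}).
\end{equation}
Let $\rho$ be irreducible, let $\mu=\sum_j\mu_jE_j$ be the spectral decomposition,
and put $d_j=\Tr_\rho(E_j)$. Then $\sum_jd_j=d(\rho)$ and
\begin{equation}\label{defect}
d_{geo}(\rho)^2=d(\rho)^2+4\sum_{i<j}d_id_j\sinh^2\frac{\beta(\mu_i-\mu_j)}2 .
\end{equation}
Thus $d_{geo}(\rho)=d(\rho)$ if and only if $\mu$ is a scalar.
\end{Thm}

We call $\mu$ the \emph{chemical potential} of $u$. Once $\hat\rho$ is available, it
is found by comparing $u$ with a Connes cocycle, as in the proof of
\cite[Cor.~1.3]{L3}; compare also \cite[Sect.~III.D]{CS}, in the setting of finite
index bimodules.

\begin{proof}
The functional $\psi_\rho=\f\circ\Psi_\rho$ on $\cM$ is positive, normal and
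faithful. Put $w^\rho_t=(D\psi_\rho:D\f)_{-t/\beta}$. By
\cite[Props.~1.1, 1.3, 1.4]{L2},
\begin{equation}\label{connes}
w^\rho_t\in(\alpha_t\hat\rho\alpha_{-t},\hat\rho),\qquad
Tw^\rho_t=w^\sigma_t\alpha_t(T),\qquad
w^{\rho\sigma}_t=\hat\rho(w^\sigma_t)\,w^\rho_t,
\end{equation}
where $T\in(\hat\rho,\hat\sigma)$. These relations do not depend on the type of
$\cM$. The first and the third hold because $d(\rho)^{-1}\hat\rho\Psi_\rho$ is a
conditional expectation preserving $\psi_\rho$ and $\psi_{\rho\sigma}$. The second
is equivalent to the identity $\psi_\sigma(Ta)=\psi_\rho(aT)$, $a\in\cM$, which
follows from \eqref{leftinv}.

The unitaries $z_t=u_tw^{\rho\,*}_t$ belong to $(\hat\rho,\hat\rho)$, and by
\eqref{connes}
\[
z_{t+s}=z_t\,w^\rho_t\alpha_t(z_s)w^{\rho\,*}_t=z_tz_s .
\]
Hence $z_t=e^{-it\mu}$ with $\mu$ selfadjoint in $(\hat\rho,\hat\rho)$. Again by
\eqref{connes}, $\mu$ is in the centralizer of $\psi_\rho$. Therefore
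\[
u_t=(D\psi:D\f)_{-t/\beta},\qquad\psi=\psi_\rho(e^{\beta\mu}\,\cdot\,).
\]
As $\psi$ is bounded, the analyticity of the Connes cocycle \cite{C} shows that
$u$ is holomorphic and that $\f(a\,u_t)$ continues to $\psi(a)$ at $t=i\beta$.
This is \eqref{weight}, and it determines $\mu$ because $\psi_\rho$ is faithful.
Taking $a=1$ gives the first formula in \eqref{traces}.

Let $u'$ be a covariance cocycle for $\sigma$, with chemical potential $\mu'$. The
relations \eqref{connes} give at once:
\begin{itemize}
\item[(A)] if $T\in(\hat\rho,\hat\sigma)$ and $Tu_t=u'_t\alpha_t(T)$ for all $t$,
then $T\mu=\mu'T$;
\item[(B)] the cocycle $\rho(u')u$ for $\rho\sigma$ has chemical potential
$\mu+\hat\rho(\mu')$.
\end{itemize}
Let $\mu^\bullet$ be the chemical potential of $u^\bullet$. By \eqref{conjcoc}, (A)
and (B), we have $(\mu^\bullet+\hat{\bar\rho}(\mu))R=0$. The two summands commute,
so
\[
d_\f(u^\bullet)=\Tr_{\bar\rho}(e^{\beta\mu^\bullet})=R^*e^{\beta\mu^\bullet}R
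=R^*\hat{\bar\rho}(e^{-\beta\mu})R=\Tr_\rho(e^{-\beta\mu}).
\]
Finally $d_{geo}(\rho)^2=\sum_{i,j}d_id_j\cosh\beta(\mu_i-\mu_j)$, which is
\eqref{defect}.
\end{proof}

\begin{Cor}\label{nondeg}
Let $\rho\in\cL$ be irreducible, and suppose that $\iota$ is the only transparent
Bose sector contained in $\rho\bar\rho$. Then, in every tame extremal KMS state,
$\hat\rho$ is irreducible and
\[
d_{geo}(\rho)=d(\rho).
\]
If the braiding is non-degenerate, this applies to all irreducible $\rho$, and the
functor $\rho\mapsto\hat\rho$ is full.
\end{Cor}

\begin{proof}
Since $k\in H$, only Bose sectors contribute to \eqref{branching}. As
$\dim(\gamma_\pi\rho,\rho)=\dim(\gamma_\pi,\rho\bar\rho)$, we get
$(\hat\rho,\hat\rho)=\C$, so $\mu$ is a scalar. If the braiding is non-degenerate,
then $G$ is trivial and \eqref{branching} reads
$\dim(\hat\rho,\hat\sigma)=\dim(\rho,\sigma)$.
\end{proof}

In the terminology of \cite{L3}, $F_\rho=-\beta^{-1}\log d_\f(u)$ and
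$F_{\bar\rho}=-\beta^{-1}\log d_\f(u^\bullet)$ are the increments of free energy. So,
under the assumption of the corollary, the relation
$F_\rho+F_{\bar\rho}=-2\beta^{-1}\log d(\rho)$ holds without duality.

A \emph{two-variable cocycle} is a choice of covariance cocycles $u^\rho$ with
$u^{\rho\sigma}=\rho(u^\sigma)u^\rho$ and $Tu^\rho(x)=u^\sigma(x)\tau_x(T)$ for all
$T\in(\rho,\sigma)$. Poincar\'e or M\"obius covariance provides one \cite{L2,L3}. In
that case we recover the description of \cite{AHKT} on the transparent sectors.

\begin{Cor}
Given a two-variable cocycle and a tame extremal KMS state, there is a
one-parameter subgroup $g(t)$ of $G$, commuting with $H$, such that
\[
d_\f(u^{\gamma_\pi})=\acb\Tr\pi(g(t)),\qquad\pi\in\hat G .
\]
The equality $d_{geo}=d$ holds for all transparent sectors if and only if $g(t)$ is
central in $G$ for all $t$.
\end{Cor}

\begin{proof}
By (A) and (B), the unitaries $E(e^{-it\mu})$ form a monoidal automorphism of the
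functor $\gamma\mapsto E(\hat\gamma)$ on $\cS$, that is, an element $g(t)\in G$. They
are $H$-intertwiners, so $g(t)$ commutes with $H$. The functor $E$ carries
$\Tr_\gamma$ to the usual trace. Now apply Theorem \ref{index}, and note that an
element of $G$ is central if and only if it is a scalar in every irreducible
representation.
\end{proof}

\subsection{An index formula for arbitrary braiding.}

When $\mu$ is not a scalar, the dimension can still be read from holomorphic
expectation values, if several copies of the charge are used. Let $\rho$ be
irreducible and $\br=\br^+(\rho,\rho)$. The scalar $\kappa=\Psi_\rho(\br)$ is the
statistics phase, and $|\kappa|=1$ \cite{L1,LR}. Define the cyclic braids $c_m$ and
the cocycles $u^{(m)}$ for $\rho^m$ by
\[
c_1=1,\quad c_m=\br\,\rho(c_{m-1}),\qquad
u^{(1)}=u,\quad u^{(m)}=\rho(u^{(m-1)})\,u,
\]
and put
\[
d^{(m)}_\f(u)=\kappa^{1-m}\,\acb\f\big(c_m\,u^{(m)}_t\big).
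\]
Thus $d^{(1)}_\f(u)$ is the holomorphic dimension.

\begin{Thm}\label{zeta}
In every tame extremal KMS state, $d^{(m)}_\f(u)=\Tr_\rho(e^{m\beta\mu})$. The series
$\sum_{m\ge1}d^{(m)}_\f(u)s^m$ is the Taylor series of a rational function $Z(s)$,
and
\[
d(\rho)=-\lim_{s\to\infty}Z(s).
\]
\end{Thm}

\begin{proof}
Put $h=e^{\beta\mu}$, $h_0=1$ and $h_m=h\,\hat\rho(h_{m-1})$. By \eqref{weight} and
(B), $\f(c_mu^{(m)}_t)$ continues to the scalar $\Psi_\rho^m(h_mc_m)$. Lemma
\ref{natural} gives $h^j\br=\br\hat\rho(h^j)$, so $\Psi_\rho(h^j\br)=\kappa h^j$.
Since $h$ commutes with $\hat\rho(\cM)$, for $m\ge2$ we get
\[
\Psi_\rho\big(h^j\hat\rho(h_{m-1})c_m\big)=h_{m-1}\Psi_\rho(h^j\br)\,c_{m-1}
=\kappa\,h^{j+1}\hat\rho(h_{m-2})\,c_{m-1}.
\]
By iteration, $\Psi_\rho^m(h_mc_m)=\kappa^{m-1}\Tr_\rho(h^m)$. Hence
\[
Z(s)=\sum_jd_j\,\frac{se^{\beta\mu_j}}{1-se^{\beta\mu_j}},
\]
and this tends to $-\sum_jd_j=-d(\rho)$.
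\end{proof}

\section{Limits of validity. Three examples.}\label{examples}

\subsection{Free Dirac fields.}

The first example makes the finite volume picture rigorous. It is a direct
instance of the non-abelian chemical potential of \cite{AHKT}.

\begin{Prop}
For every $N\ge2$ there is a Poincar\'e covariant net on $\R^4$, with Haag duality
in the vacuum, and an irreducible sector $\rho$ with $d(\rho)=N$, such that
$d_{geo}(\rho)$ takes every value in $[N,\infty)$ as $\f$ runs over the translation
invariant extremal KMS states for time translations.
\end{Prop}

\begin{proof}
Let $\gF$ be the net of $N$ free Dirac fields of the same positive mass, with the
gauge action $\theta$ of $U(N)$, and let $\gA=\gF^{U(N)}$. This net satisfies Haag
duality in its vacuum representation \cite{DHR0}. Let $D$ be the one-particle
Dirac Hamiltonian and $\mu=\operatorname{diag}(\mu_1,\dots,\mu_N)$, with $\mu_j$ real.

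The quasi-free state $\psi$ with density $(1+e^{\beta(D-\mu)})^{-1}$ is KMS for
$\tilde\alpha_t=\alpha_t\theta_{\exp(-it\mu)}$. This density differs from that of
the vacuum by a Fourier multiplier with integrable symbol, whose compression to a
ball is of trace class. By the Powers--St{\o}rmer inequality and
quasi-equivalence criterion \cite{PS}, $\psi$ is locally normal. So $\f=\psi|_\gA$
is a translation invariant KMS state for $\alpha$. As $D-\mu$ has absolutely
continuous spectrum, the only $\tilde\alpha$-invariant vectors in the GNS space of
$\psi$ are the multiples of the cyclic vector. The centre of $\cM$ is fixed by
$\alpha$, so it is trivial, and $\f$ is extremal.

By \cite{DR1} there are local isometries $v_1,\dots,v_N\in\gF$ with
$\sum v_jv_j^*=1$, transforming under the defining representation of $U(N)$. The
endomorphism $\rho=\sum v_j\cdot v_j^*$ of $\gA$ is irreducible of dimension $N$,
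with cocycle $u(x)=\sum v_j\tau_x(v_j^*)$. The KMS condition for $\psi$ gives
\[
d_\f(u)=\acb\sum_je^{-it\mu_j}\psi\big(v_j\tilde\alpha_t(v_j^*)\big)
=\sum_je^{\beta\mu_j}.
\]
Take isometries $\bar v_j$ for the conjugate representation, and
$R=\sum\bar v_jv_j$. The cocycle $\sum\bar v_j\tau_x(\bar v_j^*)$ satisfies
\eqref{conjcoc}, so it is $u^\bullet$, and $d_\f(u^\bullet)=\sum_je^{-\beta\mu_j}$. The
product of the two sums takes every value in $[N^2,\infty)$.
\end{proof}

\subsection{Essential duality does not give the index formula.}

For a net on the line and a half-line $I$, let $\mathcal A(I)\subset\cM$ be the von
Neumann algebra generated by the local algebras in $I$. In \cite{L3} the state
$\f$ is said to satisfy \emph{essential duality} if
$\mathcal A(0,\infty)'\cap\cM=\mathcal A(-\infty,0)$. It was pointed out in
\cite[Sect.~3]{CLTW1} that the deduction of Haag duality from this property in
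\cite[Prop.~3.5, Cor.~3.6]{L3} is incorrect. The next example shows that this
affects \cite[Cor.~3.10]{L3}: the equality $d_{geo}=d$ stated there needs a further
assumption, such as Haag duality or that of Corollary \ref{nondeg}.

\begin{Prop}
The $\mathbb Z_2$-orbifold of the $U(1)$-current net has an irreducible sector $\rho$
and, for each real $q\ne0$, an extremal KMS state with essential duality, such that
$d(\rho)=2$ and $d_{geo}(\rho)=2\cosh\beta q$.
\end{Prop}

\begin{proof}
Let $\gB$ be the $U(1)$-current net on the line \cite{BMT}, generated by Weyl
unitaries with $W(f)W(g)=e^{-\frac i2\int fg'}W(f+g)$. Let $\theta(W(f))=W(-f)$ and
$\gA=\gB^\theta$. Both nets are strongly additive (see \cite{X} for $\gA$), so they
satisfy Haag duality on the line in the vacuum. A smooth real function $p$
defines an automorphism $\eta_p(W(f))=e^{i\int pf}W(f)$, which preserves every
local algebra of $\gB$.

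The geometric KMS state $\f_{geo}$ of $\gB$ is extremal, quasi-free and
$\theta$-invariant \cite{CLTW1,CLTW2}. Its GNS representation maps $\gB(a,b)$ onto
the vacuum algebra of $(e^{2\pi a/\beta},e^{2\pi b/\beta})$, so it satisfies essential
duality by strong additivity. For constant $q$, the state
$\psi=\f_{geo}\circ\eta_q$ is then also an extremal KMS state with essential
duality. Put $\f=\psi|_\gA$.

If $q\ne0$ and $f$ is suitably chosen, the odd operator $c=W(f)-W(-f)$ has
$\psi(c)\ne0$. By locality and factoriality, $\tau_x(c)\to\psi(c)$ weakly in
$\pi_\psi$ as $x\to\pm\infty$. So every odd local $b\in\gB$ is the weak limit of the
operators $\psi(c)^{-1}b\,\tau_x(c)\in\gA$. Therefore $\gA$ and $\gB$ generate the
same von Neumann algebras in $\pi_\psi$, on the line and on each half-line. Hence
$\f$ is extremal and satisfies essential duality.

Let $p$ have support in a bounded interval $I$ and $\int p=1$. Then $\eta_p$ and
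$\eta_{-p}$ are inequivalent localized automorphisms of $\gB$ \cite{BMT}. A
covariance cocycle $u^+(x)$ for $\eta_p$ is given, up to a phase, by $W(g_x)$, where
$g_x(y)=\int_{y-x}^yp$. Put $u^-=\theta(u^+)$. Since $\int g_x=x$,
\[
\psi(u^\pm_t)=e^{\pm iqt}\f_{geo}(u^+_t).
\]
By \eqref{traces}, applied to $\gB$, the chemical potentials of $u^\pm$ in the state
$\psi$ satisfy $\mu_--\mu_+=2q$.

Let $P$ be the positive spectral projection of a non-zero smeared current
localized in $I$, so that $\theta(P)=1-P$. As $\gB(I)$ is a type III factor, it
contains an isometry $v_+$ with range $P$. Put $v_-=\theta(v_+)$ and
\[
\rho=\sum_\pm v_\pm\,\eta_{\pm p}(\cdot)\,v_\pm^*,\qquad
u(x)=\sum_\pm v_\pm u^\pm(x)\tau_x(v_\pm^*),\qquad
R=\sum_\pm v_\pm\,\eta_{\pm p}(v_\mp).
\]
Then $\rho$ commutes with $\theta$, the operators $u(x)$ and $R$ lie in $\gA$,
$R\in(\iota,\rho^2)$ and $R^*\rho(R)=1$. So $\rho$ restricts to a self-conjugate
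covariant localized endomorphism of $\gA$.

An element of $\gA$ commuting with $\rho(\gA)$ commutes with
$\hat\rho(\cM)\supset\rho(\gB)$, so it is a combination of $P$ and $1-P$. Being
$\theta$-invariant, it is a scalar. Thus $\rho|_\gA$ is irreducible, of dimension
$d(\hat\rho)=2$. The chemical potential depends only on $\hat\rho$, $u$ and the state
on $\cM$, so by (A) it equals $\mu_+P+\mu_-(1-P)$. Now \eqref{defect} gives
$d_{geo}(\rho)^2=4+4\sinh^2\beta q$.
\end{proof}

\subsection{A state which is not tame.}

The last example has a translation invariant dynamics with an equilibrium state in
which a background field grows at infinity and traps the charges.

\begin{Prop}\label{wild}
For every $n\ge2$ there are a net $\gA$ with trivial centre and a category $\cL$ as
in Section \ref{setting}, an extremal KMS state $\f$ for time translations, and an
automorphism $\rho\in\cL$, such that $\rho$ has no normal extension to $\cM$ and
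$d_{geo}(\rho)<1=d(\rho)$.
\end{Prop}

\begin{proof}
\emph{Two measures.} Put $s=n-1$ and fix an integer $\ell>s/2$. A configuration
consists of a continuous real function $\chi$ on $\R^s$, a locally finite set
$\Pi\subset\R^s\times(0,\infty)$, and a label, occupied or empty, for each point of
$\Pi$. Under the measure $P_0$, let $\chi$ be centred Gaussian with covariance
$(1-\Delta)^{-\ell}$, and let $\Pi$ be an independent Poisson process with Lebesgue
intensity. Given $\chi$ and $\Pi$, the points $(y,r)$ are occupied independently,
with probability
\[
p(y,r)=\tfrac12\,e^{-r-\chi(y)^2}.
\]
Define $P_h$ in the same way, except that $\chi$ has mean $h(y)=\sum_i\cosh y_i$.
Note that $(1-\Delta)h=0$.

Let $B\subset\R^s$ be bounded, open and convex. The restrictions of $P_0$ and $P_h$ to
the data over $B$ are equivalent, by the Cameron--Martin theorem applied to a
cut-off of $h$. The number $N_B$ of occupied points over $B$ is almost surely
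finite. Under $P_h$ the total number $N$ of occupied points is also finite, because
$\int p$ has finite expectation.

\emph{The net.} Fix a countable additive subgroup $\mathcal D$ of the real
$C_c^\infty$ functions which is dense in the Sobolev space $H^\ell(\R^s)$. A
\emph{move in $B$} is one of the following:
\begin{enumerate}
\item changing the label of a point over $B$;
\item displacing a point, with its label, by a rational vector, both positions being
in $B\times(0,\infty)$;
\item adding to $\chi$ a function $g=g_0(\cdot-y)$ with support in $B$, where
$g_0\in\mathcal D$ and $(y,r)$ is a point of $\Pi$ over $B$.
\end{enumerate}
The moves in $B$ generate a countable Borel equivalence relation $\cR_B$ on the data
over $B$, and all moves together generate such a relation $\cR$ on configurations.

Both measures are quasi-invariant. Indeed, displacements preserve the Poisson
measure. So the Radon--Nikodym derivative of a move is the product of the ratios of
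the new and old probabilities of the labels, multiplied in case 3 by
\[
\exp\big(-\langle\chi,(1-\Delta)^\ell g\rangle
-\tfrac12\langle g,(1-\Delta)^\ell g\rangle\big).
\]
The product converges because $N_B$ and the sum of $e^{-r}$ over the points above
$B$ are finite. The derivative depends only on the data over $B$. It is the same
for $P_0$ and $P_h$, since $\langle h,(1-\Delta)^\ell g\rangle=0$.

Let $L(\cR,P_0)$ be the von Neumann algebra of $\cR$, acting on $L^2(\cR)$ \cite{FM}.
It contains $L^\infty(P_0)$ as a maximal abelian subalgebra. The modular group of its
canonical state fixes this subalgebra, and multiplies each partial transformation
by an imaginary power of its Radon--Nikodym derivative. Let $\gF(B)\cong L(\cR_B)$
be the subalgebra generated by the functions of the data over $B$ and the partial
transformations of $\cR_B$. Algebras of disjoint sets commute, and each $\gF(B)$ is
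invariant under the modular group $\sigma$.

We define the time translations by $\alpha_t=\sigma_{-t/\beta}$. Space translations
preserve $P_0$ and $\cR$, so they act on $L^2(\cR)$ by a continuous unitary group
commuting with the modular operator. To a double cone we assign the algebra of its
projection to $\R^s$. Spacelike separated double cones have disjoint projections, so
$\gF$ is a local translation covariant net.

Put $\Gamma_B=(-1)^{N_B}$. On $\gF(B)$ the automorphism $\Ad\Gamma_{B'}$ does not depend
on $B'\supset B$. This defines a grading which commutes with all translations. Let
$\gA$ be the even subnet. Let $\cL$ consist of the automorphisms $\Ad w$ of $\gA$,
with $w$ a homogeneous local unitary of $\gF$. The arrows are the multiples of
$w'w^*$ for $w,w'$ of equal parity, and the cocycles are $w\tau_x(w^*)$. Let
$v=v^*$ be the odd unitary which changes the label of the point over the unit ball
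with the least $r$, and put $\rho=\Ad v$.

\emph{The state.} The measure $P_h$ defines a consistent family of faithful normal
states on the algebras $\gF(B)$. Their modular groups are restrictions of $\sigma$,
because the Radon--Nikodym derivatives agree. So we get a KMS state $\psi$ of $\gF$,
whose GNS representation generates $L(\cR,P_h)$. There $\Gamma_B$ converges strongly
to $\Gamma=(-1)^N$ as $B$ increases to $\R^s$. The projections
$Q_\pm=\frac12(1\pm\Gamma)$ are therefore central in $\pi_\psi(\gA)''$, and
\[
\f=\psi(Q_+\,\cdot\,)/\psi(Q_+)
\]
is a KMS state of $\gA$. Given the data over $B$, the event that $N$ is even has
positive probability. Hence $\f$ is faithful on every local algebra, and $\pi_\f$ is
faithful.

We show that $\f$ is extremal; it follows that $\gA$ has trivial centre. By maximal
abelianness, a central element of $\cM$ is a function $F$ on $\{N\text{ even}\}$,
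invariant under every sequence of moves with an even number of label changes.
Emptying all occupied points shows that $F$ is a function of $(\chi,\Pi)$ alone,
invariant under moves 2 and 3. Given their number, the points of $\Pi$ in a box are
independent and uniform. So, by invariance under move 2, $F$ depends on them only
through their number. Thus $F$ is invariant under finite permutations of the
contents of the unit cubes, and by the Hewitt--Savage law it depends only on
$\chi$. By move 3 it is then invariant under a dense subgroup of the
Cameron--Martin space $H^\ell$, and so it is constant.

\emph{Conclusion.} In $\pi_\f$ we have $\Gamma_B\to1$ strongly, while
$\rho(\Gamma_B)=-\Gamma_B\to-1$. So $\rho$ has no normal extension. Since $\rho^2=\iota$,
we may take $\bar\rho=\rho$ and $R=\bar R=1$, and then $u^\bullet=u$ for
$u(x)=v\tau_x(v)$. By the KMS condition for $\psi$,
\[
d_{geo}(\rho)=\acb\frac{\psi(Q_+v\,\alpha_t(v))}{\psi(Q_+)}
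=\frac{\psi(vQ_+v)}{\psi(Q_+)}=\frac{\psi(Q_-)}{\psi(Q_+)} .
\]
Given $\chi$, the number $N$ is Poisson with mean $\int p$. So $\psi(\Gamma)$ is the
expectation of $\exp(-2\int p)$, which is positive, and $d_{geo}(\rho)<1$.
\end{proof}

\section{Outlook.}

On the line, normality holds in all KMS states, and the index formulae hold in all
extremal ones. On Minkowski spacetime one question remains open. The net of
Proposition \ref{wild} is only claimed to be local and translation covariant. We do
not know whether tameness can be omitted from Theorem \ref{normal} for Poincar\'e
covariant nets with positive energy and Haag duality in the vacuum.

We have also not treated sectors of infinite dimension. It would be interesting to
know whether an irreducible sector whose cocycle is holomorphic in one tame KMS
state must have finite statistics. Results of this kind for the vacuum state on a
local algebra of a conformal net are in \cite{L2}.

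\end{document}
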